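\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=1in,vmargin=0.92in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}

\title{Kolmogorov--Loveland and Martin-L\"of randomness\\
       first differ at the third jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Liu and Meng proved that some Kolmogorov--Loveland random sequences are
not Martin-L\"of random, and Kjos-Hanssen showed that the fifth jump
computes one. We find the exact level at which such sequences appear.
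The two notions agree on every \(\Sigma^0_3\) and every \(\Pi^0_3\)
sequence, and they differ on a \(\Delta^0_4\) sequence. The Turing jumps
of the sequences on which they differ are exactly the degrees
\(\ge\mathbf 0'''\). For the lower bound we cut a sequence into
intervals and treat the first bits of each interval as a label. One
strategy bets on the labels, and a second uses them to decide which
intervals to postpone. If both fail, the times at which a Martin-L\"of
test catches the sequence answer all \(\Sigma^0_3\) questions in the
limit. The matching upper bound comes from an effective form of the
parity construction of Liu and Meng.
\end{abstract}

\section{Introduction}

An infinite binary sequence is Martin-L\"of random if it lies in no
effectively null set~\cite{MartinLof}. It is Kolmogorov--Loveland random
if no computable gambler, free to inspect the bits in any adaptively
chosen order, wins an unbounded amount on it~\cite{MSU}. The first
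property implies the second. The converse was a long-standing
question~\cite[Question~6.2]{MillerNies} until Liu and
Meng~\cite{LM} refuted it. They built a probability measure whose support
fails one Martin-L\"of test and under which almost every sequence is
Kolmogorov--Loveland random. We call a sequence \emph{separating} if it
is Kolmogorov--Loveland random and not Martin-L\"of random. How simple
can a separating sequence be?

For gamblers who read from left to right, Nies, Stephan and
Terwijn~\cite{NST} answered the corresponding question. A Turing degree
\(\mathbf a\) contains a computably random sequence that is not
Martin-L\"of random exactly when \(\mathbf a'\ge\mathbf 0''\). In
particular, the halting problem computes such a sequence. Bienvenu,
Delle Rose and Steifer~\cite{BDS} proved an analogue for probabilistic
gamblers, with almost everywhere domination in place of highness.

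It follows from~\cite{NST} that every separating \(X\) satisfies
\(X'\ge_T\emptyset''\). Merkle et al.~\cite{MMNRS} showed that both
halves of a \(\Delta^0_2\) Kolmogorov--Loveland random sequence are
Martin-L\"of random, which leaves open the status of the sequence
itself. In the other direction, Kjos-Hanssen~\cite{KH} analysed the
construction in~\cite{LM}. He obtained a measure computable in
\(\emptyset^{(4)}\) and a separating sequence computable in
\(\emptyset^{(5)}\), and asked whether these bounds are optimal. We close
the gap between the upper and lower bounds.

\begin{theorem}
\label{thm:main}
A Turing degree contains the jump of a separating sequence if and only if
it is at least \(\mathbf 0'''\). No \(\Sigma^0_3\) or \(\Pi^0_3\) sequence
is separating, and some \(\Delta^0_4\) sequence is. In more detail:
\begin{enumerate}
\item[\textup{(a)}] Let \(X\) be separating. Then
\[
  X'\equiv_T(X\oplus\emptyset'')',
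\]
and \(X\) computes a sequence that is Kurtz random relative to
\(\emptyset''\). For every infinite computable set \(R\), the set
\(X\cap R\) is neither c.e.\ nor co-c.e.\ relative to
\((X\setminus R)\oplus\emptyset''\).
\item[\textup{(b)}] For every \(3\)-random \(Z\) there is a separating
\(X\equiv_T Z\oplus\emptyset''\).
\end{enumerate}
\end{theorem}

Thus the two randomness notions coincide on the left-c.e.\ reals, on the
\(\Delta^0_2\) sequences, and on everything computable in
\(\emptyset''\). A Kolmogorov--Loveland random sequence is Martin-L\"of
random as soon as one of its two halves is computable in \(\emptyset''\).
The sequences in (b) are typical for a measure of the kind built
in~\cite{LM}, so the proof also recovers the theorem of that paper.

The main new step is (a). A sequence that fails a Martin-L\"of test can be
cut into consecutive \emph{segments}, each of which the test rejects on
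its own. Suppose a gambler skips part of one segment and reads all of a
later one. It then knows how long to run the test, and can return to bet
on the skipped bits. This way of obtaining a time bound goes back to
Muchnik~\cite{MSU} and is also used in~\cite{MMNRS}. We let an arbitrary
decidable finite set \(C\) cut the sequence into intervals, and let the
gambler skip a small random fraction of them. The last interval is
infinite and is unlikely to be skipped, so the gambler obtains its time
bound. If many segments meet \(C\), it is likely to have skipped
something worth betting on. The random choices are taken from the
sequence itself, and a second gambler wins if they behave atypically.
Hence on a separating sequence a segment avoiding \(C\) must appear within
a computably bounded number of segments. This bound removes a quantifier
from the assertion that all sets in a computable family are finite.
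Sections~\ref{sec:segments} and~\ref{sec:lower} give the argument.

For (b) we follow the plan of Liu and Meng, who in turn build on
Petrovi\'c~\cite{Petrovic}. From~\cite{LM} we take the parity blocks with
short descriptions, the division of runs into those that read whole blocks
and those that learn nothing from them, the averaging over candidate
blocks, and the choice of parities by a finite simulation. We obtain the
division of runs by minimizing a norm instead of extracting a weakly
convergent subsequence, and we state the requirements so that
\(\emptyset''\) can verify them. Sections~\ref{sec:preparing}
and~\ref{sec:construction} contain the construction, and
Section~\ref{sec:capital} completes the proof.

\section{Preliminaries}
\label{sec:preliminaries}

We identify subsets of \(\N\) with binary sequences. We write \(X\res n\)
for the prefix of length \(n\), \(X|_D\) for the restriction to a set
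\(D\) of positions, and \(\lambda\) for fair-coin measure. Finite spaces
\(2^D\) carry the uniform measure. For integers, ``almost all'' means all
but finitely many. Standard facts on computability and randomness can be
found in~\cite{DH}. A sequence is \emph{\(3\)-random} if it is
Martin-L\"of random relative to \(\emptyset''\). It is \emph{Kurtz random
relative to \(A\)} if it lies in no null \(\Pi^0_1(A)\) class. Such a
sequence is neither c.e.\ nor co-c.e.\ in \(A\), because the supersets of
an infinite \(A\)-c.e.\ set form a null \(\Pi^0_1(A)\) class.

A \emph{strategy} is a partial computable map. Given the \emph{transcript}
of answers received so far, it returns an unread position and a rational
\(h\in[-1,1]\). The capital starts at \(1\), and the answer \(b\)
multiplies it by \(1+(2b-1)h\). A sequence is Kolmogorov--Loveland random
if the capital of every strategy is bounded on it. Requiring totality, or
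allowing computable real stakes, defines the same
class~\cite{Merkle,MMNRS}. Most of our strategies come from the next lemma.

\begin{lemma}
\label{lem:bet}
Let \(X\) be Kolmogorov--Loveland random. Suppose an algorithm querying
\(X\) completes rounds \(k=k_0,k_0+1,\ldots\), where \(k_0\ge1\). In round
\(k\) it makes finitely many queries, names a finite set \(D_k\) of
positions it has never queried and a set \(A_k\subseteq2^{D_k}\) of measure
at most \(2^{2-k}\), and then reads \(D_k\). Then \(X|_{D_k}\notin A_k\)
for almost all \(k\).
\end{lemma}

\begin{proof}
Set aside \(1/(k(k+1))\) of the initial capital for round \(k\). If
\(A_k\ne\emptyset\), bet this amount on \(D_k\) so that it stays
proportional to the conditional probability of \(A_k\). When
\(X|_{D_k}\in A_k\), it grows to at least \(2^{k-2}/(k(k+1))\). This can
happen only finitely often.
\end{proof}

By a \emph{family} we mean uniformly decidable sets
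\(C_\sigma\subseteq\N\), indexed by binary strings, with
\(C_\sigma\subseteq C_\tau\) whenever \(\tau\) extends \(\sigma\).

\begin{lemma}
\label{lem:normal}
From an index of a \(\Pi^0_1(\emptyset'')\) class \(\cP\) one can compute
an index of a family such that
\(\cP=\{Y:C_{Y\res k}\text{ is finite for every }k\}\).
\end{lemma}

\begin{proof}
The complement of \(\cP\) is generated by a \(\Sigma^0_3\) set \(W\) of
strings. There are uniformly decidable sets \(I_{\tau,n}\) such that
\(\tau\in W\) exactly when some \(I_{\tau,n}\) is infinite. Let
\(C_\sigma\) be the union of the \(I_{\tau,n}\) over all prefixes \(\tau\)
of \(\sigma\) and all \(n\le|\sigma|\).
\end{proof}

\section{Segments and randomness tests}
\label{sec:segments}

In this section and the next, fix a separating sequence \(X\), a
Martin-L\"of test \((U_m)\) that it fails, and an infinite computable set
\(R\).

\subsection{Markers}
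\label{sec:markers}

Let \(U_{m,t}\) be the union of the cylinders of length at most \(t\)
enumerated into \(U_m\) within \(t\) steps. For \(c\ge1\), put \(Y\) into
\(V_{c,t}\) if, for some \(d\) with \(c\le d<t\), it can be changed on
positions below \(d\) into a member of \(U_{4^d+2d+1,\,t}\). Membership in
\(V_{c,t}\) is decidable from \(Y|_{[c,t)}\). These sets increase with
\(t\) and decrease with \(c\), and
\begin{equation}
 \lambda(V_{c,t})\le\sum_{d\ge c}2^{-4^d-d-1}\le2^{-4^c}.
 \label{eq:small}
\end{equation}
Let \(f(c)\) be the least \(t\in R\) with \(X\in V_{c,t}\). The function
\(f\) is total and nondecreasing, and \(f(c)>c\). Whether \(f(c)=t\) is
decidable from \(X|_{[c,t)}\). Define the \emph{markers} \(a_l\) and the
\emph{segments} \(J_l\) by
\[
 a_0=\min R,\qquad a_{l+1}=f(a_l+1),\qquad J_l=[a_l+1,a_{l+1}).
\]
All markers lie in \(R\). An algorithm moving from left to right can locate
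them without reading the bit at any marker.

The first lemma is the argument of~\cite{NST} for highness.

\begin{lemma}
\label{lem:infinite}
Every infinite decidable set \(C\) meets almost all segments.
\end{lemma}

\begin{proof}
Let \(t(c)\) be the least element of \(C\) that is at least \(c\). If
\(J_l\) avoids \(C\), then \(X\in V_{c,t(c)}\) for \(c=a_l+1\). By
\eqref{eq:small}, the martingale
\(\sigma\mapsto\sum_c2^c\lambda(V_{c,t(c)}\mid\sigma)\) is computable. It
would be unbounded on \(X\) if infinitely many segments avoided \(C\).
\end{proof}

\subsection{Segments that avoid a finite set}
\label{sec:key}

A finite set avoids all late segments. The point of the next lemma is that
the bound \(3^k\) does not depend on how large the elements of the set are.

\begin{lemma}
\label{lem:key}
Let \((C_\sigma)\) be a family with \(C_{X\res k}\) finite for every
\(k\). For almost all \(k\) there is an \(l\) with \(k\le l\le3^k\) and
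\(J_l\cap C_{X\res k}=\emptyset\).
\end{lemma}

\begin{proof}
Put \(g(c)=f(f(c)+1)\). This function is nondecreasing,
\(g(a_l+1)=a_{l+2}\), and whether \(g(c)=t\) is decidable from
\(X|_{[c,t)}\). For \(c\ge a_1\), the interval \([c,g(c))\) contains a
segment. Indeed, take the least \(l\) with \(a_l+1\ge c\). Then \(l\ge1\)
and \(a_l=f(a_{l-1}+1)\le f(c)\), so \(a_{l+1}\le g(c)\).

\paragraph{Rounds, labels and bodies.}
We divide \([a_1,\infty)\) into consecutive intervals, the \emph{rounds}
\(k=1,2,\ldots\). Suppose round \(k\) starts at \(z\), so that \(z\ge k\),
and write \(C=C_{X\res k}\). Put \(s_0=z\). Let \(s_{i+1}\) be the least
element of \(C\) that is at least \(s_i+k\), or \(\infty\) if there is
none. Since \(C\) is finite, there is a least \(i_*\) with
\(g(s_{i_*}+k)\le s_{i_*+1}\). Put \(e=g(s_{i_*}+k)\). Round \(k\) is the
interval \([z,e)\).

For \(i\le i_*\), the \(i\)th \emph{label} is \([s_i,s_i+k)\) and the
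\(i\)th \emph{body} is \([s_i+k,\min(s_{i+1},e))\). A body may be empty.
Let \(\Lambda\) be the union of the labels and \(\Gamma\) the union of the
bodies. These two sets partition the round.

Every body avoids \(C\), and the last body contains a segment. Since each
round contains a segment and \(J_0\) precedes the first round, this segment
has index at least \(k\). Put \(M=k2^k\). We shall prove that
\begin{equation}
 \text{for almost all \(k\), round \(k\) contains fewer than \(3M\) segments.}
 \label{eq:short}
\end{equation}
At most one segment crosses each boundary between rounds. So
\eqref{eq:short} bounds the indices of the segments in round \(k\) by
\(O(1)+\sum_{j\le k}(3j2^j+1)\), which is at most \(3^k\) for large \(k\).
The lemma then follows.

Every body \([c,t)\) satisfies \(t\le g(c)\). If it meets \(J_l\), then
\(c\le a_{l+1}\) and hence \(t\le a_{l+3}\). Therefore
\begin{equation}
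 \text{no body meets two segments whose indices differ by \(3\) or more.}
 \label{eq:apart}
\end{equation}

\paragraph{Bets on the bodies.}
The definitions in this paragraph are computable from
\(k,z,e\) and the division of the round into labels and bodies. For
\(x\in2^\Gamma\) and \(z\le c<t\le e\), call \([c,t)\) \emph{heavy for
\(x\)} if the set
\[
 \{y\in2^\Lambda:x\cup y\in V_{c,t}\}
\]
has measure greater than \(2^{-c}\). This property depends only on
\(x|_{\Gamma\cap[c,t)}\), and it persists when \(t\) increases. Let \(W_c\)
be the set of \(x\) for which \([c,e)\) is heavy. By \eqref{eq:small},
Markov's inequality and \(k\le c\), the measure of \(W_c\) is at most
\(2^{c-4^c}\le2^{-c2^k}\).

Let \(w_c(x,n)\) be the conditional probability of \(W_c\) given
\(x|_{\Gamma\cap[c,n)}\). For \(n\in\Gamma\cap[c,e)\) put
\[
 \varphi_{c,n}(x)=\frac{w_c(x,n+1)}{w_c(x,n)},
\]
with value \(1\) if the denominator vanishes. This factor does not depend
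on bits after position \(n\), and its average over the two values of
\(x(n)\) is \(1\). Say that a set \(D\subseteq\Gamma\) \emph{gains on
\([c,t)\)} if
\[
 \prod_{n\in D\cap[c,t)}\varphi_{c,n}(x)\ge2^c,
\]
and that it \emph{gains} if it gains on some subinterval of the round. We
need two estimates.

First fix \(D\) and the bits of \(x\) outside \(D\), and let \(x|_D\) be
uniform. For each \(c\), the product is a nonnegative martingale in \(t\)
with initial value \(1\). The maximal inequality gives
\begin{equation}
 \Pr_{x|_D}(D\text{ gains})\le\sum_{c\ge z}2^{-c}\le2^{1-k}.
 \label{eq:rare}
\end{equation}

Next fix \(x\), and let \(y\in2^\Lambda\) be uniform. Let \(D(y)\) be the
union of the bodies whose label has value \(0^k\) under \(y\). If \([c,t)\)
is heavy for \(x\), then \(w_c(x,t)=1\). The product over all of
\(\Gamma\cap[c,t)\) then telescopes to \(1/w_c(x,c)\ge2^{c2^k}\). The
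\(2^k\) possible label values divide \(\Gamma\) into \(2^k\) parts, and for
every \(y\) one of these parts must gain on \([c,t)\). By symmetry among the
values, \(D(y)\) gains on \([c,t)\) with probability at least \(2^{-k}\).
This event depends only on the labels of the bodies meeting \([c,t)\).
Consequently, if \(x\) has \(M\) heavy intervals no two of which meet the
same body, independence gives
\begin{equation}
 \Pr_y(D(y)\text{ does not gain})\le(1-2^{-k})^M\le2^{-k}.
 \label{eq:likely}
\end{equation}

\paragraph{The first algorithm postpones the labels.}
It enters round \(k\) having read exactly \(X\res z\), so it can decide
\(C\). It reads the bodies from left to right, and after each bit of a body
starting at \(c\) it checks whether it has reached \(g(c)\). In this way it
finds \(e\), the labels and bodies, and \(x=X|_\Gamma\), without reading
\(\Lambda\). It names \(\Lambda\) and the union of the following sets of
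\(y\in2^\Lambda\).
\begin{enumerate}
\item[(i)] The set of \(y\) that give the last label the value \(0^k\).
\item[(ii)] The set of \(y\) such that \(x\cup y\in V_{c,t}\) for some
subinterval \([c,t)\) of the round that is not heavy for \(x\).
\item[(iii)] The set of \(y\) for which \(D(y)\) does not gain. This set is
included only if its measure is at most \(2^{-k}\).
\end{enumerate}
The first set has measure \(2^{-k}\). In (ii) it suffices to take, for each
\(c\), the largest \(t\) for which \([c,t)\) is not heavy. So the second
set has measure at most \(\sum_{c\ge z}2^{-c}\le2^{1-k}\). The union has
measure at most \(2^{2-k}\). By Lemma~\ref{lem:bet}, there is a \(k_0\)
such that \(X|_\Lambda\) lies outside it in every round \(k\ge k_0\).

Consider such a round. Each segment \([c,t)\) in it satisfies
\(X\in V_{c,t}\), and so is heavy by (ii). If the round contains \(3M\)
segments, take every third one. By \eqref{eq:apart} and \eqref{eq:likely},
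set (iii) was included. Hence \(D(X|_\Lambda)\) gains.

\paragraph{The second algorithm postpones some bodies.}
It is given \(k_0\) and the start of round \(k_0\), and reads all earlier
bits. In each round it reads labels and bodies from left to right, but
skips every body whose label has value \(0^k\). In the bodies it reads, it
checks for the end of the round as before. By (i) it does not skip the last
body. So every body it skips has a finite right endpoint, and it finds the
correct \(e\). At that point it knows the labels and bodies, and the unread
positions below \(e\) are exactly those of \(D=D(X|_\Lambda)\). It names
\(D\) and the set of assignments to \(D\) under which \(D\) gains, given
the observed bits on \(\Gamma\setminus D\).

By \eqref{eq:rare} and Lemma~\ref{lem:bet}, \(D(X|_\Lambda)\) gains in only
finitely many rounds. With the preceding paragraph this proves
\eqref{eq:short}.
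\end{proof}

\section{The lower bound}
\label{sec:lower}

We now prove Theorem~\ref{thm:main}(a). Let \(\cP\) be a
\(\Pi^0_1(\emptyset'')\) class, with the family given by
Lemma~\ref{lem:normal}. Using the segments of \(X\), define
\[
 \cQ_n=\{Y:\text{for every \(k\ge n\) there is \(l\in[k,3^k]\) with }
           J_l\cap C_{Y\res k}=\emptyset\}.
\]
These classes are \(\Pi^0_1\) relative to the sequence \((a_l)\), uniformly
in \(n\) and in an index of \(\cP\). If some \(C_{Y\res k}\) is infinite,
then it meets almost all segments by Lemma~\ref{lem:infinite}, and it is
contained in all later sets along \(Y\). So \(Y\) lies in no \(\cQ_n\).
Together with Lemma~\ref{lem:key}, this gives
\begin{equation}
 \bigcup_n\cQ_n\subseteq\cP,\qquad\text{and}\qquad
 X\in\cP\iff X\in\bigcup_n\cQ_n .
 \label{eq:inner}
\end{equation}

\paragraph{The jump.}
By \eqref{eq:inner}, the statement \(X\in\cP\) is \(\Sigma^0_2(X)\),
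uniformly in \(\cP\). Its negation is also \(\Sigma^0_2(X)\), since by
Lemma~\ref{lem:infinite} it says that some \(C_{X\res k}\) meets almost all
segments. So \(X'\) decides whether \(X\in\cP\). Applying this to the
classes \(\{Y:j\notin(Y\oplus\emptyset'')'\}\) for \(j\in\N\) gives
\((X\oplus\emptyset'')'\le_TX'\). The reverse reduction is immediate.

\paragraph{The bits at the markers.}
Let \(Z_*(l)=X(a_l)\), and let \(B\) list the other bits of \(X\) in order.
Then \(X\) computes \(Z_*\), while \(B\) computes the markers and
\(X\setminus R\). We claim that \(Z_*\) is Kurtz random relative to
\(B\oplus\emptyset''\). The rest of (a) follows from this claim. Indeed, if
\(X\cap R\) were c.e.\ or co-c.e.\ in
\((X\setminus R)\oplus\emptyset''\), then \(Z_*\) would be c.e.\ or
co-c.e.\ in \(B\oplus\emptyset''\).

Suppose \(Z_*\) lies in a null class \(\cN\) whose complement is generated
by the strings that a machine \(\Phi\) enumerates with oracle
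\(B\oplus\emptyset''\). The left-to-right rule for locating markers can be
run on any \(Y\). It splits \(Y\) into an infinite sequence \(B_Y\) of
non-marker bits and a finite or infinite sequence \(Z_Y\) of marker bits.
Let \(\cP\) consist of those \(Y\) for which \(\Phi\), with oracle
\(B_Y\oplus\emptyset''\), enumerates no prefix of \(Z_Y\). This is a
\(\Pi^0_1(\emptyset'')\) class containing \(X\). Choose \(n\) with
\(X\in\cQ_n\).

Write \(X[Z]\) for the result of replacing the marker bits of \(X\) by
\(Z\). This changes neither the markers nor \(B\). Hence
\(\cN_0=\{Z:X[Z]\in\cQ_n\}\) is a \(\Pi^0_1(B)\) class, and
\(Z_*\in\cN_0\subseteq\cN\) by \eqref{eq:inner}.

Now an algorithm without any oracle can bet on \(Z_*\). On entering round
\(k\) it has read a finite prefix of \(Z_*\). It reads more of \(B\) until
it finds a clopen superset of \(\cN_0\) with conditional measure at most
\(2^{-k}\) given that prefix. This search ends because \(\cN_0\) is null.
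It locates the further markers up to the last one on which the clopen set
depends, and names them together with the assignments that put \(Z_*\) in
the set. It is right in every round, contrary to Lemma~\ref{lem:bet}. This
proves the claim and Theorem~\ref{thm:main}(a).

\section{Preparing the construction}
\label{sec:preparing}

Keeping half of the initial capital in reserve does not affect whether the
capital is bounded. It therefore suffices to consider strategies whose
capital is always at least \(1/2\). We list these effectively, with indices
\(i\ge1\), by stopping each program before any move that repeats a position
or risks violating the bound.

A \emph{play} is a pair \((i,Y)\), regarded as the run of strategy \(i\) on
\(Y\). Let \(\Pp\) be the law under which \(i\) has probability \(2^{-i}\)
and \(Y\) is an independent fair-coin sequence. We write \(\E\) for its
expectation and \(\|\cdot\|\) for the norm of \(L^2(\Pp)\). Time counts
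computation steps, slowed so that only positions below \(t\) are read by
time \(t\). A bet with fraction \(h\) changes the natural logarithm of the
capital by \(\frac12\log(1-h^2)\le-h^2/2\) in conditional expectation. This
logarithm is never below \(-\log2\). Summing over all bets of a play, we
obtain
\begin{equation}
 \E\sum h^2\le2\log2<2.
 \label{eq:budget}
\end{equation}

\subsection{Pools of positions}
\label{sec:pools}

A \emph{weighting} is a finitely supported probability distribution \(\mu\)
on \(\N\) with rational values. For each play, let \(u_\mu\) be the total
weight of the positions it never reads. Let \(m(z)\) be the infimum of
\(\|u_\mu\|^2\) over weightings supported in \([z,\infty)\). These numbers
increase to a limit \(m\le1\). If \(\mu\) and \(\nu\) are supported in
\([z,\infty)\), then so is their average, and the parallelogram law gives
\[
 \|u_\mu-u_\nu\|^2\le2\|u_\mu\|^2+2\|u_\nu\|^2-4m(z).
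\]
Choose \(\mu_n\) supported in \([n,\infty)\) with
\(\|u_{\mu_n}\|^2\to m\). As in the usual proof that a closed convex set has
an element of least norm, the functions \(u_{\mu_n}\) form a Cauchy
sequence. Their limit \(u\) satisfies
\begin{equation}
 \|u_\mu-u\|^2\le2\|u_\mu\|^2+2m-4m(z)
 \qquad(\operatorname{supp}\mu\subseteq[z,\infty)).
 \label{eq:near}
\end{equation}
We take \(u\) to be the pointwise limit superior of an almost surely
convergent subsequence. It then depends only on the index and the transcript
of the play. Put \(H=\{u=0\}\).

Each \(u_\mu\) is the decreasing limit of the weight still unread at time
\(t\). Thus \(\|u_\mu\|^2\) and \(m(z)\) are uniformly upper
semicomputable, and \(\emptyset'\) computes \(u_\mu\) as an element of
\(L^2(\Pp)\). It follows that \(\emptyset''\) computes \(m\). By searching
for \(z\) and \(\mu\) that make the right side of \eqref{eq:near} small,
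\(\emptyset''\) computes \(u\) as an element of \(L^2(\Pp)\).

\begin{lemma}
\label{lem:pools}
For each rational \(\delta>0\) there is an algorithm that, on input
\(p\ge1\), returns a time \(t\) and disjoint nonempty sets
\(G_0,\ldots,G_{p-1}\subseteq[p,t)\) such that
\begin{align}
 \Pp\bigl(H\cap\{\text{some position of \(\textstyle\bigcup_jG_j\)
     is unread at time }t\}\bigr)&<\delta,\label{eq:high}\\
 \Pp\bigl(\{\text{all of \(G_j\) is eventually read}\}\setminus H\bigr)
     &<\delta\qquad(j<p).\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
Choose \(\tau>0\) with \(\Pp(0<u<\tau)<\delta/2\), and put
\(\varepsilon=\delta\tau^2/8\). Choose \(z\) and a rational \(\gamma\) with
\(m<\gamma<m(z)+\varepsilon\). Call a weighting \(\mu\) \emph{good} if it
is supported in \([z,\infty)\) and \(\|u_\mu\|^2<\gamma\). This is a c.e.\
property. A good weighting satisfies \(\|u_\mu-u\|^2<4\varepsilon\) by
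\eqref{eq:near}, so
\(\Pp(u\ge\tau,\ u_\mu=0)<4\varepsilon/\tau^2=\delta/2\). Hence its support
satisfies \eqref{eq:low}.

We next show that there are good weightings \(\nu\), supported arbitrarily
far to the right, with \(\Pp(H\cap\{u_\nu>0\})\) arbitrarily small. Fix an
integer \(s\) with \(\sqrt m+\sqrt{3/s}<\sqrt\gamma\). Let \(\nu\) be the
empirical distribution of \(s\) independent samples from \(\mu_n\). On
average over the samples, \(\|u_\nu-u_{\mu_n}\|^2\) is at most \(1/s\), and
\(\Pp(H\cap\{u_\nu>0\})\) is at most
\(s\,\E(\mathbf 1_Hu_{\mu_n})\le s\|u_{\mu_n}-u\|\). By Markov's inequality,
for some choice of samples each quantity is at most three times its bound.
For large \(n\) this \(\nu\) is good, and the second bound tends to zero.

Fix a finite union \(H'\) of sets \(\{i\}\times[\sigma]\) with
\(\Pp(H\mathbin\triangle H')<\delta/4\). Given \(p\), search for a time
\(t\) and \(p\) good weightings with disjoint supports
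\(G_j\subseteq[p,t)\) such that the probability in \eqref{eq:high}, with
\(H'\) in place of \(H\), is less than \(\delta/2\). The search uses only
the finite data \(z,\gamma,\delta,H'\). It ends by the preceding paragraph,
and its output satisfies both inequalities.
\end{proof}

\subsection{Parity blocks}
\label{sec:blocks}

A \emph{block} \(b\) consists of a \emph{rank} \(r\ge1\), a \emph{horizon}
\(t\), disjoint nonempty sets \(S_1,\ldots,S_r\subseteq[r,t)\), and parities
\(y\in\{0,1\}^r\). Let \(E_b\) be the set of sequences whose bits on \(S_n\)
sum to \(y_n\) modulo \(2\) for every \(n\le r\). It has measure
\(2^{-r}\). The block is \emph{short} if a fixed optimal machine outputs it
on some program of length at most \(r/2\).

A query is \emph{forced} by \(b\) if it asks for the last unread position
of some \(S_n\). Let \(T_b\) be the set of plays that make a forced query.
A play \emph{clears} \(b\) if it reads all the \(S_n\) by time \(t\) and
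the sum of \(|h|\) over its \(r\) forced queries is at most \(1/r\). Let
\(N_b\) be the set of plays that do not clear \(b\). Neither \(T_b\) nor
\(N_b\) depends on \(y\), and every play lies in at least one of them.

The \emph{stopped play} consists of the index and of the answers that
precede the first forced query, or of all answers if there is no such
query. It determines whether and when a first forced query occurs. Let \(P\)
be \(\Pp\), possibly conditioned on the equations of finitely many blocks
whose positions are disjoint from those of \(b\). As
in~\cite[Section~3]{LM},
\begin{equation}
 \text{the stopped play has the same law under \(P\) and under }
 P(\,\cdot\mid E_b).
 \label{eq:stopped}
\end{equation}
Indeed, a finite transcript with no answer to a forced query leaves an
unread bit in every \(S_n\). The event that strategy \(i\) produces this
transcript is therefore independent of \(E_b\) under \(P\). The
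probabilities of these events determine the law of the stopped play.

\begin{lemma}
\label{lem:block}
For each rational \(\eta>0\) and all sufficiently large \(r\), there is a
short block \(b\) of rank \(r\) with
\[
 \Pp(H\cap N_b)+\Pp(T_b\setminus H)<\eta,\qquad
 \Pp(N_b\cap T_b\mid E_b)<2\eta .
\]
\end{lemma}

\begin{proof}
Let \(p\) be the least prime greater than \(r^{10}\). Run the algorithm of
Lemma~\ref{lem:pools} for \(\delta=\eta/4\) on input \(p\), and use its time
\(t\) as the horizon. We select pools by two-point sampling. For
\(\alpha,\beta\in\mathbb F_p\) with \(\beta\ne0\), the indices
\(\alpha+n\beta\) for \(1\le n\le r^3\) are distinct. Divide them in order
into \(r\) groups of size \(r^2\). The unions of the pools \(G_j\) over
these groups will be \(S_1,\ldots,S_r\). We first average over
\((\alpha,\beta)\). Each index is then uniform, and any two form a uniform
pair of distinct elements of \(\mathbb F_p\).

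Let \(A_j\) be the largest value of \(|h|\) at a query in \(G_j\), or zero
if there is none. Cauchy--Schwarz and \eqref{eq:budget} give
\(\E\sum_jA_j\le\sqrt{2p}\). Different forced queries lie in different
pools, and each pool is selected with probability \(r^3/p\). So the sum of
\(|h|\) over forced queries has average expectation at most
\(r^3\sqrt{2/p}\le2r^{-2}\). By Markov's inequality and \eqref{eq:high},
the average of \(\Pp(H\cap N_b)\) is at most \(\delta+2/r\).

By \eqref{eq:low}, the plays outside \(H\) that completely read more than
half of the pools have probability at most \(2\delta\). Fix any other play
outside \(H\). In a given group, the number of pools it does not completely
read has mean at least \(r^2/2\). The variance is at most the mean, since
the covariances are nonpositive. By Chebyshev's inequality this number is
zero with probability at most \(2/r^2\). Summing over the groups, the
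average of \(\Pp(T_b\setminus H)\) is at most \(2\delta+2/r\).

For large \(r\) we have \(3\delta+4/r<\eta\). Fix \((\alpha,\beta)\) for
which the first inequality of the lemma holds. Then
\(\Pp(N_b\cap T_b)<\eta\). Split \(N_b\cap T_b\) into the event \(F\) that
the block is not cleared although a forced query occurs by time \(t\), and
the event that the first forced query occurs after time \(t\). By
\eqref{eq:stopped}, the second event has conditional probability less than
\(\eta\) for every \(y\). The numbers \(\Pp(F\mid E_b)\) are computable
from the block, and their average over \(y\) is \(\Pp(F)<\eta\). A search
therefore finds \(y\) with \(\Pp(F\mid E_b)<\eta\). This gives the second
inequality.

An algorithm depending only on \(\eta\) recovers the block from
\(r,\alpha,\beta\). These take \(O(\log r)\) bits, so the block is short
when \(r\) is large.
\end{proof}

\section{Choosing the blocks}
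\label{sec:construction}

Let \(\psi(n)\) be the least stage by which both the enumeration of
\(\emptyset'\) and the \(\emptyset'\)-computable enumeration of
\(\emptyset''\) have settled below \(n\). Then \(\psi\le_T\emptyset''\),
and every function that dominates \(\psi\) computes first \(\emptyset'\)
and then \(\emptyset''\).

We choose short blocks \(b_1,b_2,\ldots\), and write
\(r_n,t_n,E_n,T_n,N_n\) for the objects attached to \(b_n\). With
\(t_0=1\), we require
\begin{equation}
 r_n\ge\max(2t_{n-1},\psi(n)).
 \label{eq:growth}
\end{equation}
The blocks then occupy disjoint intervals, and their ranks at least double
at each step. Put \(P_n=\Pp(\,\cdot\mid E_1\cap\cdots\cap E_n)\) and
\[
 F_{s,n}=\bigcup_{s\le j\le n}
     \bigl(N_j\cap(H\cup T_j\cup\cdots\cup T_n)\bigr).
\]
In particular \(F_{n+1,n}=\emptyset\). Our other requirement is
\begin{equation}
 P_n(F_{s,n})<2^{-s}\qquad(1\le s\le n).
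 \label{eq:invariant}
\end{equation}

\paragraph{A next block exists.}
Suppose \(b_1,\ldots,b_n\) satisfy the requirements, and put
\(K=r_1+\cdots+r_n\). Take \(b_{n+1}\) from Lemma~\ref{lem:block}, with
rank large enough for \eqref{eq:growth}. Write \(T=T_{n+1}\) and
\(N=N_{n+1}\). For \(s\le n+1\), put
\[
 L=(F_{s,n}\setminus T)\ \cup\ (H\setminus T)\ \cup\
   \Bigl(T\cap\bigcup_{s\le j\le n}N_j\Bigr).
\]
The definitions give
\[
 F_{s,n+1}\subseteq L\cup(N\cap T),\qquad
 L\subseteq F_{s,n}\cup(H\cap N)\cup(T\setminus H).
\]
The stopped play for \(b_{n+1}\) determines membership in \(L\). Outside
\(T\) it contains the whole transcript. Inside \(T\) it decides each
\(N_j\) with \(j\le n\), because no position of \(b_{n+1}\) is queried by
time \(t_n\). Thus \(P_{n+1}(L)=P_n(L)\) by \eqref{eq:stopped}. Since
\(P_n\le2^K\Pp\) and \(P_{n+1}\le2^K\Pp(\,\cdot\mid E_{n+1})\), we obtain
\[
 P_{n+1}(F_{s,n+1})\le P_n(F_{s,n})+3\cdot2^K\eta .
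\]
For small enough \(\eta\), this gives \eqref{eq:invariant} at stage
\(n+1\).

\paragraph{Two jumps suffice to find one.}
We do not need to compute the measure of \(H\), because
\eqref{eq:invariant} asks only for upper bounds. Write the indicator of
\(F_{s,n}\) using maxima and minima of the indicators of \(H\), the \(N_j\)
and the \(T_j\). Replace \(\mathbf 1_H\) by \(\max(0,1-qu)\) for an integer
\(q\). As \(q\to\infty\), the resulting functions decrease to
\(\mathbf 1_{F_{s,n}}\). Their \(P_n\)-integrals are uniformly computable
in \(\emptyset''\). This is because \(u\) and the indicators of \(N_j\) and
\(T_j\) are \(\emptyset''\)-computable in \(L^1(\Pp)\), and \(P_n\) has a
bounded computable density.

Hence \eqref{eq:invariant} is a \(\emptyset''\)-c.e.\ property of
\(b_1,\ldots,b_n\). Shortness is c.e. At each stage we take the first block
that \(\emptyset''\) finds to meet all requirements. The resulting sequence
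\((b_n)\) is computable in \(\emptyset''\).

\section{Bounded capital and proof of the theorem}
\label{sec:capital}

In each set \(S_j\) of each chosen block, reserve the largest position.
Given a sequence \(Z\), write its bits in order on the unreserved positions,
and fill the reserved ones so that all parity equations hold. Call the
result \(X\). Then
\[
 X\oplus\emptyset''\equiv_TZ\oplus\emptyset''.
\]
Let \(\rho\) be the law of \(X\) when \(Z\) has law \(\lambda\). From now on
let \(Z\) be \(3\)-random. The map \(Z\mapsto X\) is total and
\(\emptyset''\)-computable, so \(X\) passes every Martin-L\"of test for
\(\rho\) relative to \(\emptyset''\).

\paragraph{\(X\) is not Martin-L\"of random.}
There are fewer than \(2^{r/2+1}\) short blocks of rank \(r\). The union of
the sets \(E_b\) over short blocks of rank at least \(2j+6\) is therefore an
effectively open set of \(\lambda\)-measure at most
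\(\sum_{r\ge2j+6}2^{1-r/2}<2^{-j}\). These unions form a Martin-L\"of test,
and every sequence in \(\bigcap_nE_n\) fails it.

\paragraph{\(X\) is Kolmogorov--Loveland random.}
Fix a strategy \(i\), and put
\[
 O_{s,n}=\{Y:(i,Y)\in N_j\cap T_j\text{ for some }j\in[s,n]\},\qquad
 O_s=\bigcup_nO_{s,n}.
\]
These sets are uniformly effectively open relative to \(\emptyset''\). For
\(n'\ge n\ge s\), \eqref{eq:invariant} gives
\(\lambda(O_{s,n}\mid E_1\cap\cdots\cap E_{n'})\le2^{i-s}\). On each clopen
set these conditional laws agree with \(\rho\) once \(n'\) is large. Since
\(O_{s,n}\) is an increasing union of clopen sets,
\(\rho(O_{s,n})\le2^{i-s}\), and hence \(\rho(O_s)\le2^{i-s}\).

Thus \(X\notin O_s\) for some \(s\). On \(X\), the strategy clears every
block \(b_j\) with \(j\ge s\) on which it makes a forced query. The sum of
\(|h|\) over all its forced queries is therefore at most
\[
 \Sigma=\sum_{j<s}r_j+\sum_{j\ge s}1/r_j<\infty .
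\]
Let \(d^*\) be the running product of the factors \(1+(2b-1)h\) over the
queries that are forced by no chosen block. Under \(\rho\), the answer to
each such query is fair given the earlier answers. So \(d^*\) is a
nonnegative \(\rho\)-martingale with initial value \(1\). The sets on which
it ever exceeds \(2^j\) form a test for \(\rho\) relative to
\(\emptyset''\), and so \(d^*\) is bounded on \(X\). The capital of the
strategy is at most \(d^*\exp(\Sigma)\). As \(i\) was arbitrary, \(X\) is
separating.

\paragraph{\(X\) computes \(\emptyset''\).}
Define \(V_{c,t}\) and \(f\le_TX\) as in Section~\ref{sec:markers}, with
\(R=\N\). Let \(t(c)\) be the least rank \(r_n\) that is at least \(c\). By
\eqref{eq:growth}, the interval \([c,t(c))\) meets at most one block, and
that block has rank less than \(c\). Hence
\(\rho(V_{c,t(c)})\le2^{c-4^c}\) by \eqref{eq:small}. The tail unions of
these sets give a test for \(\rho\) relative to \(\emptyset''\), so
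\(f(c)>t(c)\) for almost all \(c\). Starting from a large \(c\), each
application of \(f\) therefore passes at least one further rank. The
\(n\)th iterate exceeds \(r_n\ge\psi(n)\), so \(X\ge_T\emptyset''\). This
proves Theorem~\ref{thm:main}(b).

\paragraph{Jumps and arithmetical levels.}
By (a), every separating \(X\) satisfies \(X'\ge_T\emptyset'''\). Taking
\(R=\N\) shows that \(X\) is neither \(\Sigma^0_3\) nor \(\Pi^0_3\).

Conversely, let \(A\ge_T\emptyset'''\). We use the standard combination of
coding with the forcing of Jockusch and Soare~\cite{JS}. Start with a
nonempty \(\Pi^0_1(\emptyset'')\) class of \(3\)-random sequences. It has no
\(\emptyset''\)-computable member, so none of its \(\Pi^0_1(\emptyset'')\)
subclasses is a singleton. At step \(j\), intersect the current class with
\(\{Z:j\notin(Z\oplus\emptyset'')'\}\), unless the intersection is empty.
Then find the least position at which two members differ, and keep the
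members whose bit there is \(A(j)\). The oracle \(\emptyset'''\) answers
every question asked about these classes. Let \(Z\) lie in all of them. The
set \(A\) computes the construction and hence \((Z\oplus\emptyset'')'\),
while \(Z\oplus\emptyset'''\) recovers the construction and \(A\) step by
step. So \((Z\oplus\emptyset'')'\equiv_TA\), and (b) gives a separating
\(X\) with \(X'\equiv_TA\). For \(A=\emptyset'''\), this sequence is
\(\Delta^0_4\). The proof of Theorem~\ref{thm:main} is complete.

\paragraph{Remark.}
The lower bound passes to measures. Suppose \(A\) computes a probability
measure that gives the separating sequences positive mass. Then
\(A\oplus Y\) computes a separating sequence for a set of \(Y\) of positive
fair-coin measure. Almost every \(Y\) satisfies
\((A\oplus Y)'\equiv_TA'\oplus Y\), and a set computable in \(A'\oplus Y\)
with positive probability is computable in \(A'\) (see~\cite[Chapter~8]{DH}).
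So \(A'\ge_T\emptyset'''\), and the measure \(\rho\) above attains this
bound.

We have determined the jumps of the separating sequences, but not their
degrees. By (b) and the relativized Ku\v cera--G\'acs theorem, every degree
\(\ge\mathbf 0'''\) contains one. In contrast to the theorem
of~\cite{NST}, no condition on the jump alone can describe these degrees,
since \(\emptyset''\) has the same jump as a separating sequence and
computes none.

\section*{Use of generative AI}
The proofs and the text of this paper were produced by an AI system
(Claude, by Anthropic). They have not been checked with a proof assistant.

\end{document}
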